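\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\TT}{\mathbb T}
\newcommand{\CW}{\mathcal W}
\newcommand{\CS}{\mathcal S}
\newcommand{\CT}{\mathcal T}
\newcommand{\CK}{\mathcal K}
\newcommand{\ii}{\mathrm i}

\begin{document}

\title[A product formula for expansions on the square]
{A product formula and mean convergence of orthogonal expansions on the square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Y.~Xu's theorem on weighted $L^p$ convergence of
orthogonal expansions for a family of weight functions on $[-1,1]^2$ that contains
$$
  |x-y|^{2\alpha+1}|x+y|^{2\beta+1}(1-x^2)^{-1/2}(1-y^2)^{-1/2}.
$$
In the variables $x=\cos(a+b)$, $y=\cos(a-b)$, the partial sum of total degree $n$
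is the tensor square of one projection on the circle, and that projection is
estimated directly. The same substitution gives the orthogonal polynomials, the
reproducing kernel and the exact order of the Lebesgue constants.
\end{abstract}

\maketitle

\section{Introduction}

Partial sums of orthogonal expansions in two variables are taken by total degree.
On the square this is an obstacle even for a product weight, since the indices
fill a triangle and the partial sum does not split into operators of one variable.
Xu \cite{X12} found a family of weights for which the obstacle can be overcome.
Given a weight $w$ on $[-1,1]$, write $x=\cos\theta$, $y=\cos\phi$ and put
\begin{equation}\label{W}
  \CW(x,y):=w(\cos(\theta+\phi))\,w(\cos(\theta-\phi))\,
      \frac{|x^2-y^2|}{\sqrt{(1-x^2)(1-y^2)}} .
\end{equation}
Up to normalization this is the weight $\CW_{-1/2}$ of \cite{X12}. The choice
$w(t)=(1-t)^\alpha(1+t)^\beta$ gives the weight in the abstract. The main
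convergence theorem of that paper, \cite[Theorem 5.7]{X12}, says that for a
generalized Jacobi weight $w$ the partial sums $\CS_n$ for $\CW$ satisfy a
two-weight $L^p$ inequality under the same conditions as in one variable. Our aim
is to prove this theorem simply and in its full generality; it is
Theorem~\ref{thm:main} below.

The proof in \cite{X12} goes through Koornwinder's polynomials \cite{K} on a
parabolic domain. It computes their reproducing kernels, assembles the kernel on
the square from those of four Koornwinder weights, and introduces a family of
modified partial sums on the parabolic domain and another on the interval. The
last family is then reduced to the two-weight theorem for generalized Jacobi
series \cite{X93}. We replace this chain by one identity. If
$f^\circ(a,b):=f(\cos(a+b),\cos(a-b))$, then
\begin{equation}\label{product}
   (\CS_nf)^\circ=(\sigma_n\otimes\sigma_n)f^\circ ,
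\end{equation}
where $\sigma_n$ is the orthogonal projection onto trigonometric polynomials of
degree at most $n$ for the weight $w(\cos 2a)|\sin 2a|$. The identity follows from
symmetry, with no knowledge of the orthogonal polynomials. On the circle the
endpoints of the interval play no special role, and $\sigma_n$ can be bounded in a
few lines. Thus we do not need the theorem of \cite{X93} either. Apart from
Bernstein's inequality, we quote two facts: the pointwise bound for generalized
Jacobi polynomials, and the theorem of M.~Riesz with power weights.

Several of the ideas have earlier sources. Turning the set $|l|+|m|\le n$ into a
square is a familiar device for double Fourier series, and the product Chebyshev
weight was treated by way of such series in \cite{X96}. The half angles
$(\theta\pm\phi)/2$ occur in \cite[Proposition 4.7]{X12} and in the cubature rules
of \cite{X12b}. A one-variable bound is applied in each variable in
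\cite[Theorem 5.5]{X12}, there for the parabolic domain. Our estimate of $\sigma_n$
is the periodic counterpart of Badkov's theorem \cite{Ba}. It combines Pollard's
use of the Hilbert transform \cite{P} with the removal of small neighborhoods of
the singular points, as in \cite{N,VX}. The passage from one weight to two is taken
from \cite{GPRV2}. Our contribution is the identity \eqref{product}, which we have
not seen elsewhere for these weights, and the short proof that it permits.

Section 2 collects the material on one variable. Section 3 proves \eqref{product}
and reads off the bases and kernels of \cite{X12}. Convergence is the subject of
Section 4. The proof of the main theorem consists of Section 2 and Subsections 3.1,
4.1 and 4.2.

\section{Preliminary on orthogonal polynomials}

We first fix the weights and state the two quoted facts, and then pass to the
circle. Throughout, $1<p<\infty$, $1/p+1/q=1$, and
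$\|f\|_{\omega,p}:=(\int|f|^p\omega)^{1/p}$. Positive constants $c$ do not depend
on the degree or on the function being estimated, and $A\sim B$ means
$c^{-1}B\le A\le cB$.

\subsection{Generalized Jacobi weights}
Fix $1=t_0>t_1>\dots>t_{r+1}=-1$. We write $w\in GJ$ if
$$
   w(t)=\psi(t)\prod_{i=0}^{r+1}|t-t_i|^{\gamma_i},\qquad \gamma_i>-1,
$$
where $\psi$ is positive and continuous on $[-1,1]$ and its modulus of continuity
is integrable against $d\delta/\delta$ on $(0,1)$. Let $p_m(w;\cdot)$ be the
orthonormal polynomials for $w$. Badkov's estimate (\cite{Ba}; see also
\cite[Section 3]{GPRV2}) states that, for $w\in GJ$, $m\ge1$ and $|t|\le1$,
\begin{equation}\label{Badkov}
  p_m(w;t)^2\le c\,(1-t+m^{-2})^{-\gamma_0-\frac12}(1+t+m^{-2})^{-\gamma_{r+1}-\frac12}
     \prod_{i=1}^r(|t-t_i|+m^{-1})^{-\gamma_i}.
\end{equation}

Let $\TT=\mathbb R/2\pi\mathbb Z$, with arc distance $|a-b|$, and let
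$a_1,\dots,a_N$ be the points of $\TT$ at which $\cos2a$ is one of the $t_i$. A
\emph{power weight} is a function $\omega$ on $\TT$ with
$$
  \omega(a)\sim\prod_{k=1}^N|a-a_k|^{\mu_k},\quad \mu_k\in\mathbb R;
  \qquad\text{we then set}\quad
  \omega_n(a):=\prod_{k=1}^N\bigl(|a-a_k|+n^{-1}\bigr)^{\mu_k}.
$$
It is integrable exactly when all $\mu_k>-1$. By the triangle inequality,
\begin{equation}\label{slow}
   \omega_n(a)\le(1+n|a-b|)^L\,\omega_n(b)\qquad\text{if } L\ge\textstyle\sum_k|\mu_k|.
\end{equation}
The weighted theorem of M.~Riesz \cite{HMW} states that, if $\omega$ is a power
weight and both $\omega$ and $\omega^{1-q}$ are integrable, then
\begin{equation}\label{Riesz}
  \|Hg\|_{\omega,p}\le c\|g\|_{\omega,p},\qquad
  Hg(a):=\mathrm{p.v.}\int_\TT\frac{g(b)}{e^{\ii a}-e^{\ii b}}\,db .
\end{equation}
Indeed, such an $\omega$ is an $A_p$ weight, and the kernel of $H$ is
$\frac12e^{-\ii a}(1+\ii\cot\frac{b-a}2)$.

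\subsection{Orthogonal trigonometric polynomials}
For $h$ on $[-1,1]$ put $h_*(a):=h(\cos2a)$, and let
\begin{equation}\label{rho}
  \rho(a):=w(\cos 2a)|\sin 2a|,\qquad\text{so that}\quad
  \int_\TT h_*\rho\,da=2\int_{-1}^1hw\,dt .
\end{equation}
Let $\CT_n$ be the space of trigonometric polynomials of degree at most $n$. For
$i,j\in\{0,1\}$ put $w^{i,j}(t):=(1-t)^i(1+t)^jw(t)$ and
$$
  \tau^{i,j}_m(a):=2^{(i+j-1)/2}(\sin a)^i(\cos a)^j\,p_m(w^{i,j};\cos2a),\qquad m\ge0.
$$
These functions are orthonormal in $L^2(\rho)$. For equal $(i,j)$ this follows from
\eqref{rho}. For different $(i,j)$, their product is odd under $a\mapsto-a$ or
$a\mapsto\pi-a$, and both maps preserve $\rho$. Let $E_n$ be the set of those of
degree $2m+i+j=n$. It has two elements if $n\ge1$ and one if $n=0$, so
$E_0\cup\dots\cup E_n$ is a basis of $\CT_n$. The orthogonal projection onto
$\CT_n$ is therefore
$$
  \sigma_nf(a)=\int_\TT k_n(a,b)f(b)\rho(b)\,db,\qquad
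  k_n(a,b):=\sum_{m=0}^n\sum_{\tau\in E_m}\tau(a)\tau(b).
$$

The Christoffel--Darboux formula takes the form
\begin{equation}\label{CD}
  (e^{\ii a}-e^{\ii b})k_n(a,b)=\sum_{\tau\in E_{n+1}}\sum_{\tau'\in E_n}
     d_{\tau,\tau'}\bigl[\tau(a)\tau'(b)-\tau'(a)\tau(b)\bigr],
\end{equation}
where $d_{\tau,\tau'}:=\int_\TT e^{\ii a}\tau\tau'\rho\,da$ and
$|d_{\tau,\tau'}|\le1$. To see this, expand
$e^{\ii a}\tau'(a)=\sum_\tau d_{\tau,\tau'}\tau(a)$ on the left, and do the same in
$b$. The terms in which both degrees are at most $n$ cancel because $d$ is
symmetric, and $d_{\tau,\tau'}=0$ if the degrees differ by more than one.

If $w\in GJ$, then $\rho$ is an integrable power weight, with exponents
$2\gamma_0+1$, $2\gamma_{r+1}+1$ and $\gamma_1,\dots,\gamma_r$. Applied to
$w^{i,j}$, the estimate \eqref{Badkov} reads
$$
  p_m(w^{i,j};\cos2a)^2\le c\,(|\sin a|+m^{-1})^{-2i}(|\cos a|+m^{-1})^{-2j}/\rho_m(a).
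$$
Consequently,
\begin{equation}\label{bound}
   \tau(a)^2\le c/\rho_n(a),\qquad \tau\in E_n\cup E_{n+1},\quad n\ge1 .
\end{equation}

\section{Orthogonal structure on the square}

In this section $w$ may be any integrable weight that is positive almost
everywhere. The first subsection proves the product formula. The second, which is
not used later, derives the bases and kernels.

\subsection{The product formula}
Let $\Pi_n^2$ be the space of polynomials of total degree at most $n$ in $x,y$. The
partial sum $\CS_n$ is the orthogonal projection of $L^2(\CW)$ onto $\Pi_n^2$,
extended to $L^1(\CW)$ by its kernel. We substitute
$$
   \theta=a+b,\quad \phi=a-b,\qquad (x,y)=\Phi(a,b):=(\cos(a+b),\cos(a-b)),
$$
and write $f^\circ:=f\circ\Phi$. The map $(a,b)\mapsto(\theta,\phi)$ is a
surjective homomorphism of $\TT^2$ onto itself, so it preserves Lebesgue measure.
Since $|x^2-y^2|=|\sin2a\sin2b|$, it follows from \eqref{W} that
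\begin{equation}\label{integral}
   \int_{\TT^2}f^\circ(a,b)\rho(a)\rho(b)\,da\,db=4\int_{[-1,1]^2}f(x,y)\CW(x,y)\,dx\,dy .
\end{equation}
Let $G$ be the group of order $8$ generated by the maps that send $(a,b)$ to
$$
    (a+\pi,b+\pi),\qquad (b,a),\qquad (-a,-b).
$$
It preserves the measure $\rho(a)\rho(b)\,da\,db$, the space $\CT_n\otimes\CT_n$,
and every $f^\circ$.

\begin{lem}\label{lem:inv}
The $G$-invariant elements of $\CT_n\otimes\CT_n$ are exactly the functions
$P^\circ$ with $P\in\Pi_n^2$.
\end{lem}

\begin{proof}
The elements fixed by the first generator are spanned by the $e^{\ii(ja+kb)}$ with
$j+k$ even and $\max\{|j|,|k|\}\le n$. Writing $j=l+m$ and $k=l-m$, we see that
these are the $e^{\ii(l\theta+m\phi)}$ with $l,m\in\mathbb Z$ and $|l|+|m|\le n$.
The other two generators send $(\theta,\phi)$ to $(\theta,-\phi)$ and
$(-\theta,-\phi)$. Hence the invariants are spanned by $\cos l\theta\cos m\phi$
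with $l,m\ge0$ and $l+m\le n$. These products of Chebyshev polynomials in $x$ and
$y$ form a basis of $\Pi_n^2$.
\end{proof}

\begin{thm}\label{thm:product}
For $f\in L^1(\CW)$ and $n\ge0$, we have
$(\CS_nf)^\circ=(\sigma_n\otimes\sigma_n)f^\circ$.
\end{thm}

\begin{proof}
Both operators have bounded kernels, so by density we may take $f\in L^2(\CW)$. The
operator $\sigma_n\otimes\sigma_n$ is the orthogonal projection of
$L^2(\rho\otimes\rho)$ onto $\CT_n\otimes\CT_n$, and hence commutes with $G$. So
$(\sigma_n\otimes\sigma_n)f^\circ$ is invariant, and by the lemma it equals
$P^\circ$ for some $P\in\Pi_n^2$. The difference $f^\circ-P^\circ$ is orthogonal to
$Q^\circ$ for every $Q\in\Pi_n^2$. By \eqref{integral}, this means that $P=\CS_nf$.
\end{proof}

\subsection{Orthogonal polynomials and reproducing kernels}
Put $\CW_\gamma:=[(1-x^2)(1-y^2)]^{\gamma+1/2}\CW$ and
$D(a,b):=\sin(a+b)\sin(a-b)$. Then $D\circ g=\chi(g)D$ for $g\in G$, where $\chi$
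is the character equal to $-1$ on the second generator and to $1$ on the other two.

\begin{cor}
Let $\gamma=\epsilon-\frac12$ with $\epsilon\in\{0,1\}$. A mutually orthogonal
basis of the orthogonal polynomials of degree $n$ for $\CW_\gamma$ consists of the
polynomials $Q$ given by
$$
  D^\epsilon Q^\circ=\tau^{i,j}_m(a)\tau^{i,j}_k(b)+(-1)^\epsilon\tau^{i,j}_k(a)\tau^{i,j}_m(b),
  \qquad 2m+i+j=n+2\epsilon,\quad 0\le k\le m-\epsilon .
$$
The reproducing kernel $\CK_n$ of $\Pi_n^2$ in $L^2(\CW_\gamma)$ satisfies, for
$z,z'\in\TT^2$,
$$
  D(z)^\epsilon D(z')^\epsilon\,\CK_n(\Phi z,\Phi z')
   =\frac12\sum_{g\in G}\chi(g)^\epsilon\,(k_{n+2\epsilon}\otimes k_{n+2\epsilon})(z,gz').
$$
\end{cor}

\begin{proof}
By \eqref{integral}, $P\mapsto\frac12D^\epsilon P^\circ$ is an isometry from
$L^2(\CW_\gamma)$ into $L^2(\rho\otimes\rho)$. It maps $\Pi_n^2$ onto the space of
$F\in\CT_{n+2\epsilon}\otimes\CT_{n+2\epsilon}$ with $F\circ g=\chi(g)^\epsilon F$
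for all $g$. For $\epsilon=0$ this is Lemma~\ref{lem:inv}. For $\epsilon=1$ the same
proof applies with $\sin l\theta\sin m\phi$, $l,m\ge1$, $l+m\le n+2$. The
reproducing kernel of this space is the average over $G$ of
$\chi(g)^\epsilon(k_{n+2\epsilon}\otimes k_{n+2\epsilon})(z,gz')$, which gives the
second formula. Each product $\tau^{i,j}_m(a)\tau^{i',j'}_k(b)$ is multiplied by
$\pm1$ under the first and third generators, and both signs are $+$ exactly when
$(i,j)=(i',j')$. Taking the symmetric or antisymmetric part gives the basis.
\end{proof}

Since $2\sin a\sin b=y-x$ and $2\cos a\cos b=x+y$, these are, up to normalization,
the polynomials of \cite[Corollary 4.5 and Proposition 4.6]{X12}.

\begin{rem}
For general $\gamma$, the connection with Koornwinder's polynomials in \cite{X12}
is a splitting by parity, which can be put as follows. Let $s=2xy$ and
$t=x^2+y^2-1$, so that $1\mp s+t=(x\mp y)^2$, and write
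$\CW_\gamma=W_\gamma(s,t)|x^2-y^2|$. This weight is even in each of $x-y$ and
$x+y$. So $\Pi_n^2$ is the orthogonal sum, over $i,j\in\{0,1\}$, of the spaces
$\{(x-y)^i(x+y)^jP(s,t):2\deg P\le n-i-j\}$. The map $(x,y)\mapsto(s,t)$ is
four-to-one and $ds\,dt=4|x^2-y^2|\,dx\,dy$. Hence the inner product on the
summand $(i,j)$ is that of the weight $(1-s+t)^i(1+s+t)^jW_\gamma(s,t)$. Joining
the four orthonormal bases, or adding the four kernels, gives
\cite[Theorems 4.3 and 4.9]{X12}.
\end{rem}

\section{Fourier orthogonal expansions}

From now on $w\in GJ$. We bound $\sigma_n$ in the first subsection and deduce the
main theorem in the second. The third treats sharpness and the uniform norm.

\subsection{Expansions on the circle}
For $\varepsilon>0$ let
$$
  \Delta_n:=\{a\in\TT:|a-a_k|\ge\varepsilon/n\ \text{ for }1\le k\le N\}.
$$
On $\Delta_n$ every power weight satisfies $\omega\sim\omega_n$, with constants
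depending on $\varepsilon$. The following inequality of Remez type is known
\cite{N,MT}; we include a proof.

\begin{lem}\label{lem:Remez}
Let $\omega$ be an integrable power weight. If $\varepsilon>0$ is small enough, then
$$
   \int_\TT|T|^p\omega\le c\int_{\Delta_n}|T|^p\omega,\qquad T\in\CT_n,\quad n\ge1 .
$$
\end{lem}

\begin{proof}
Take a positive integer $L$ as in \eqref{slow}. Let $\varepsilon$ be less than
$1/(4N(L+1))$ and less than half the distance between any two of the $a_k$. Fix $k$
and put
$$
    F(b):=\Bigl(\frac1n\sum_{j=0}^{n-1}e^{\ii j(b-a_k)}\Bigr)^L .
$$
Then $|F(b)|\le c(1+n|b-a_k|)^{-L}$ on $\TT$, and $|F(b)|\ge(2/\pi)^L$ for
$|b-a_k|\le1/n$. The first bound and \eqref{slow} give
$\omega_n(a_k)|F|^p\le c\,\omega$ on $\Delta_n$.

The polynomial $TF$ has degree at most $M:=(L+1)n$. By Bernstein's inequality,
$|TF|\ge\frac12\|TF\|_\infty$ on an arc of length $1/M$. At least half of this arc
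lies in $\Delta_n$, since $\TT\setminus\Delta_n$ has measure at most
$2N\varepsilon/n\le1/(2M)$. Let $I_k$ be the arc $|a-a_k|<\varepsilon/n$. As
$\mu_k>-1$, we have $\int_{I_k}\omega\le c\,n^{-1}\omega_n(a_k)$. Therefore
$$
  \int_{I_k}|T|^p\omega\le c\,n^{-1}\omega_n(a_k)\|TF\|_\infty^p
   \le c\,\omega_n(a_k)\int_{\Delta_n}|TF|^p\le c\int_{\Delta_n}|T|^p\omega .
$$
Summing over $k$ completes the proof.
\end{proof}

\begin{thm}\label{thm:circle}
Let $\lambda$ be a power weight such that
\begin{equation}\label{four}
   \lambda^p\rho,\quad \lambda^{-q}\rho,\quad
   \lambda^p\rho^{1-p/2},\quad \lambda^{-q}\rho^{1-q/2}\ \in L^1(\TT).
\end{equation}
Then $\|\lambda\,\sigma_nf\|_{\rho,p}\le c\|\lambda f\|_{\rho,p}$ for all $n\ge0$.
\end{thm}

\begin{proof}
Let $X=L^p(\lambda^p\rho)$ and $X'=L^q(\lambda^{-q}\rho)$, which are dual under the
pairing $\int fh\rho$. Both contain the bounded functions, so each $\sigma_n$ is
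bounded on both, and we may assume $n\ge1$. Choose $\varepsilon$ so that
Lemma~\ref{lem:Remez} holds in $X$ and in $X'$, and let $R$ be multiplication by
the indicator function of $\Delta_n$. Each of $R$ and $\sigma_n$ is its own
transpose. Using the lemma once in each space, we get for the operator norms
$$
  \|\sigma_n\|_X\le c\|R\sigma_n\|_X=c\|\sigma_nR\|_{X'}
    \le c\|R\sigma_nR\|_{X'}=c\|R\sigma_nR\|_X .
$$

It remains to estimate $\sigma_nf$ on $\Delta_n$ when $f$ vanishes off $\Delta_n$.
By \eqref{CD}, $\sigma_nf$ is a sum of at most eight terms $d\,\tau H(\tau'f\rho)$
with $|d|\le1$ and $\tau,\tau'\in E_n\cup E_{n+1}$. By \eqref{bound}, $|\tau|$ and
$|\tau'|$ are at most $c\rho^{-1/2}$ on $\Delta_n$. The weight
$\omega:=\lambda^p\rho^{1-p/2}$ has $\omega^{1-q}=\lambda^{-q}\rho^{1-q/2}$, so
\eqref{Riesz} applies and yields
$$
  \int_{\Delta_n}|\tau H(\tau'f\rho)|^p\lambda^p\rho
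   \le c\int_\TT|H(\tau'f\rho)|^p\omega
   \le c\int_{\Delta_n}|f|^p\rho^{p/2}\omega=c\int_\TT|f|^p\lambda^p\rho .\qedhere
$$
\end{proof}

\subsection{Mean convergence on the square}
For $u,v\in GJ$, define $U$ and $V$ on $[-1,1]^2$ by
\begin{align*}
   U(\cos\theta,\cos\phi)&:=u(\cos(\theta+\phi))\,u(\cos(\theta-\phi)),\\
   V(\cos\theta,\cos\phi)&:=v(\cos(\theta+\phi))\,v(\cos(\theta-\phi)).
\end{align*}
As zero exponents are allowed, there is no loss in using the same points $t_i$ for
$u$, $v$ and $w$.

\begin{thm}\label{thm:main}
Let $w,u,v\in GJ$ and $1<p<\infty$. Assume that $u\le cv$ on $(-1,1)$ and that
\begin{equation}\label{cond}
  u^pw,\quad u^p\bigl(w\sqrt{1-t^2}\bigr)^{-p/2}w,\quad
  v^{-q}w,\quad v^{-q}\bigl(w\sqrt{1-t^2}\bigr)^{-q/2}w\ \in L^1(-1,1).
\end{equation}
Then, for every $f$ with $\|fV\|_{\CW,p}<\infty$,
\begin{equation}\label{mean}
    \|(\CS_nf)U\|_{\CW,p}\le c\|fV\|_{\CW,p},\qquad n\ge0,
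\end{equation}
and $\|(\CS_nf-f)U\|_{\CW,p}\to0$ as $n\to\infty$.
\end{thm}

\begin{proof}
We first insert one weight between $u_*$ and $v_*$. By \eqref{rho}, the conditions
\eqref{cond} say that $u_*^p\rho$, $u_*^p\rho^{1-p/2}$, $v_*^{-q}\rho$ and
$v_*^{-q}\rho^{1-q/2}$ are integrable on $\TT$. Let $g,\xi,\eta$ be the exponents
of the power weights $\rho,u_*,v_*$ at a point $a_k$, and let $g_+=\max\{g,0\}$.
The hypotheses become
$$
   \eta\le\xi,\qquad \xi>A:=\frac{g_+}2-\frac{1+g}p,\qquad \eta<B:=\frac{1+g}q-\frac{g_+}2 .
$$
Since $B-A=1+\min\{g,0\}>0$, the intervals $[\eta,\xi]$ and $(A,B)$ meet. Choosing
an exponent in their intersection at each $a_k$, we obtain a power weight $\lambda$
that satisfies \eqref{four}, $u_*\le c\lambda$ and $\lambda\le cv_*$.

Let $Y$ be the $L^p$ space on $\TT^2$ with the weight
$\lambda^p\rho\otimes\lambda^p\rho$. Applying Theorem~\ref{thm:circle} in each
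variable, we see that the operators $\sigma_n\otimes\sigma_n$ are uniformly bounded
on $Y$. They converge strongly to the identity, since trigonometric polynomials are
dense in $Y$. Now $U^\circ=u_*\otimes u_*$ and $V^\circ=v_*\otimes v_*$, so
\eqref{integral} gives, for all measurable $h$,
$$
    \|hU\|_{\CW,p}\le c\|h^\circ\|_Y,\qquad \|h^\circ\|_Y\le c\|hV\|_{\CW,p}.
$$
In particular $f^\circ\in Y$. Also $f\in L^1(\CW)$, by H\"older's inequality and
$v^{-q}w\in L^1$. Both assertions now follow from Theorem~\ref{thm:product}.
\end{proof}

The case $u=v=1$ contains \cite[Corollary 5.8]{X12}.

\begin{cor}
Let $w(t)=\psi(t)(1-t)^\alpha(1+t)^\beta\in GJ$ and
$\kappa:=\max\{2\alpha+1,2\beta+1,0\}$. If $|\frac1p-\frac12|<\frac1{2\kappa+2}$,
then the $\CS_n$ are uniformly bounded on $L^p(\CW)$, and $\CS_nf\to f$ in that
space.
\end{cor}

\subsection{Sharpness and Lebesgue constants}
Let $s_m$ be the $m$th partial sum in the polynomials $p_k(w;\cdot)$. For
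$h\in L^1(w)$, define $f_h$ on the square by $f_h^\circ=h_*\otimes h_*$. By parity,
$h_*$ is orthogonal to $\tau_k^{i,j}$ unless $i=j=0$. Hence
Theorem~\ref{thm:product} and \eqref{integral} give
\begin{equation}\label{test}
   \CS_nf_h=f_{s_mh},\quad m=\lfloor n/2\rfloor,\qquad\text{and}\qquad
   \|f_hU\|_{\CW,p}=\|hu\|_{w,p}^2 .
\end{equation}

\begin{rem}
By \eqref{test}, the inequality \eqref{mean} implies
$\|(s_mh)u\|_{w,p}\le c\|hv\|_{w,p}$. For this one-variable inequality the
hypotheses of Theorem~\ref{thm:main} are known to be necessary \cite{GPRV1,X93}.
They are therefore necessary for \eqref{mean} as well.
\end{rem}

\begin{rem}
In the arXiv version of \cite[Theorem 5.7]{X12} the convergence is printed with $V$
in place of $U$, which must be a misprint. Indeed, $w=v=1$, $u=1-t^2$ and $p=6$
satisfy the hypotheses. But some $h\in L^6$ has Legendre partial sums that are
unbounded in $L^6$, and then $\|(\CS_nf_h)V\|_{\CW,6}$ is unbounded by \eqref{test}.
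\end{rem}

Finally, let $\|\CS_n\|_\infty$ be the norm of $\CS_n$ on $C([-1,1]^2)$, which is
also its norm on $L^1(\CW)$.

\begin{thm}
Let $w(t)=(1-t)^\alpha(1+t)^\beta$ with $\alpha,\beta\ge-\frac12$, and let
$\kappa=2\max\{\alpha,\beta\}+1$. For $n\ge2$, we have
$\|\CS_n\|_\infty\sim n^\kappa$ if $\kappa>0$, and $\|\CS_n\|_\infty\sim(\log n)^2$
if $\kappa=0$.
\end{thm}

\begin{proof}
Theorem~\ref{thm:product} and \eqref{test} give
$\|s_{\lfloor n/2\rfloor}\|_\infty^2\le\|\CS_n\|_\infty\le\|\sigma_n\|_\infty^2$.
The Lebesgue constants $\|s_m\|_\infty$ of Jacobi series are at least
$c\,m^{\kappa/2}$ if $\kappa>0$, and at least $c\log m$ if $\kappa=0$
\cite[Section 9.41]{Sz}. This proves the lower bound.

The exponents of $\rho$ lie in $[0,\kappa]$. Hence $\rho\le c\rho_n$, and
$\rho_n\le\rho_m$ for $1\le m\le n$. Using \eqref{bound} in the definition of $k_n$
and in \eqref{CD}, we get
$$
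   |k_n(a,b)|\le c\,\bigl(\rho_n(a)\rho_n(b)\bigr)^{-1/2}\min\{n,|a-b|^{-1}\}.
$$
Moreover $\rho_n(b)\le c(1+n|a-b|)^\kappa\rho_n(a)$, since only the factor of
$\rho_n(a)$ that belongs to the nearest $a_k$ can be small. Consequently,
$$
  \|\sigma_n\|_\infty=\max_a\int_\TT|k_n(a,b)|\rho(b)\,db
    \le c\int_0^\pi n(1+nt)^{\kappa/2-1}\,dt .
$$
The right side is $O(n^{\kappa/2})$ if $\kappa>0$, and $O(\log n)$ if $\kappa=0$.
\end{proof}

The arXiv version of \cite[Theorem 5.9]{X12} displays the square roots of these
orders. The argument given there leads to the squares, and the lower bound shows
that they cannot be reduced.

\begin{thebibliography}{99}

\bibitem{Ba}
V. M. Badkov, Convergence in the mean and almost everywhere of Fourier series in
polynomials orthogonal on an interval, \emph{Math. USSR-Sb.} \textbf{24} (1974),
223--256.

\bibitem{GPRV1}
J. J. Guadalupe, M. P\'erez, F. J. Ruiz and J. L. Varona, Weighted
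$L^p$-boundedness of Fourier series with respect to generalized Jacobi weights,
\emph{Publ. Mat.} \textbf{35} (1991), 449--459.

\bibitem{GPRV2}
J. J. Guadalupe, M. P\'erez, F. J. Ruiz and J. L. Varona, Weighted norm
inequalities for polynomial expansions associated to some measures with mass
points, \emph{Constr. Approx.} \textbf{12} (1996), 341--360; arXiv:math/9505214.

\bibitem{HMW}
R. Hunt, B. Muckenhoupt and R. Wheeden, Weighted norm inequalities for the
conjugate function and Hilbert transform, \emph{Trans. Amer. Math. Soc.}
\textbf{176} (1973), 227--251.

\bibitem{K}
T. H. Koornwinder, Orthogonal polynomials in two variables which are eigenfunctions
of two algebraically independent partial differential operators, I, II,
\emph{Indag. Math.} \textbf{36} (1974), 48--66.

\bibitem{MT}
G. Mastroianni and V. Totik, Weighted polynomial inequalities with doubling and
$A_\infty$ weights, \emph{Constr. Approx.} \textbf{16} (2000), 37--71.

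\bibitem{N}
P. Nevai, Orthogonal polynomials, \emph{Mem. Amer. Math. Soc.} \textbf{18} (1979),
no.~213.

\bibitem{P}
H. Pollard, The mean convergence of orthogonal series, II,
\emph{Trans. Amer. Math. Soc.} \textbf{63} (1948), 355--367.

\bibitem{Sz}
G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc.,
Providence, RI, 1975.

\bibitem{VX}
P. V\'ertesi and Y. Xu, Mean convergence of orthogonal Fourier series and
interpolating polynomials, arXiv:math/0401415.

\bibitem{X93}
Y. Xu, Mean convergence of generalized Jacobi series and interpolating
polynomials, I, \emph{J. Approx. Theory} \textbf{72} (1993), 237--251.

\bibitem{X96}
Y. Xu, Lagrange interpolation on Chebyshev points of two variables,
\emph{J. Approx. Theory} \textbf{87} (1996), 220--238.

\bibitem{X12}
Y. Xu, Orthogonal polynomials and expansions for a family of weight functions in
two variables, \emph{Constr. Approx.} \textbf{36} (2012), 161--190;
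arXiv:1012.5268. Statements are numbered as in the arXiv version.

\bibitem{X12b}
Y. Xu, Minimal cubature rules and polynomial interpolation in two variables,
\emph{J. Approx. Theory} \textbf{164} (2012), 6--30; arXiv:1102.0055.

\end{thebibliography}

\end{document}
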